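\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\aS}{{\sf S}}
\newcommand{\reg}{\mathrm{reg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Symplectic orbifold cones and the Liouville volume}
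\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Liu proved that the affinization morphism of the cotangent bundle of a projective manifold $X$ is birational exactly when $T_X$ is big. They showed that its target is then a symplectic variety exactly when $\bP T_X$ is of Fano type, and that this forces $X$ to be of Fano type. We give a simpler proof of their theorem. Both sides of the second equivalence say that a certain subset of $T^*X$ has finite Liouville volume. Apart from resolution of singularities, the only deep result we use is the finite generation of section rings on varieties of Fano type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regular functions on the cotangent bundle of a projective manifold $X$ form a Poisson algebra, and one may ask when its spectrum has symplectic singularities. B.~Fu and J.~Liu \cite{FL24} gave an answer in terms of the birational geometry of $\bP T_X$. This note derives their answer from a volume computation on $T^*X$.

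\subsection{Motivation and question}

Let $X$ be a projective manifold of dimension $n\geq 1$, and let $\omega$ be the canonical symplectic form of $T^*X$. Put
\[
S(X)=\cO(T^*X)=\bigoplus_{d\geq 0}S(X)_d,\qquad S(X)_d=H^0(X,\aS^dT_X),
\]
and let $\varphi_X\colon T^*X\to\cZ_X=\Spec S(X)$ be the natural morphism. The ring $S(X)$ is an integrally closed domain. The Poisson bracket that $\omega$ defines on it is the Schouten--Nijenhuis bracket.

Following \cite{Bea00}, we call a normal variety \emph{symplectic} when its smooth locus carries a symplectic form which is regular on every resolution. A normal Poisson variety is \emph{symplectic under its bracket} when the bracket comes from such a form. A projective manifold $V$ is \emph{of Fano type} when it carries a klt pair $(V,\Delta)$ with $\Delta$ an effective $\bQ$-divisor and $-(K_V+\Delta)$ ample.

\begin{defn}[{\cite[Definition 1.1]{FL24}}]
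The scheme $\cZ_X$ is a symplectic orbifold cone when $\varphi_X$ is birational, $S(X)$ is finitely generated, and $\cZ_X$ is symplectic under its bracket.
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{FL24}}]\label{t.main}
For every projective manifold $X$ the following hold.
\begin{enumerate}
\item Birationality of $\varphi_X$ is equivalent to bigness of $T_X$.
\item $\cZ_X$ is a symplectic orbifold cone precisely when $\bP T_X$ is of Fano type. In that case $X$ is of Fano type too.
\end{enumerate}
\end{thm}

The first part is standard; see also \cite[\S\,4]{BL24}. For the second, Fu and Liu run a minimal model program and apply the basepoint free theorem to reach the anticanonical model of $\bP T_X$. They then combine four further results:
\begin{itemize}
\item Koll\'ar's criterion for an orbifold cone to be klt \cite{Kol04};
\item Namikawa's characterization of symplectic varieties \cite{Nam01};
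\item the Cascini--Gongyo theorem on anticanonical rings \cite{CG13};
\item the Prokhorov--Shokurov theorem on images of varieties of Fano type \cite{PS09}.
\end{itemize}
Later work on $\cZ_X$ for special classes of varieties \cite{FL25,Kon26} also goes through birational geometry and an extension theorem for differential forms.

\begin{question}\label{q}
Can the two conditions in Theorem \ref{t.main}(2) be compared directly on $T^*X$?
\end{question}

\subsection{Main results}

Let $\vol$ be the Liouville measure $|\omega^n|^2$ on $T^*X$, scaled so that it is the Lebesgue measure in cotangent coordinates $(x,\xi)$. For a tuple $f=(f_1,\dots,f_r)$ write $|f|=\max_j|f_j|$. We answer Question \ref{q} by placing a third condition between the two.

\begin{prop}\label{p.three}
The following conditions on a projective manifold $X$ are equivalent.
\begin{enumerate}
\item[(a)] $\cZ_X$ is a symplectic orbifold cone.
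\item[(b)] $T_X$ is big, and $\vol\{|f|\leq 1\}<\infty$ for some tuple $f$ of elements of $S(X)_d$, with $d>0$.
\item[(c)] $\bP T_X$ is of Fano type.
\end{enumerate}
\end{prop}

Integrating along the lines in the fibres of $T^*X$ turns (b) into a klt condition on $\bP T_X$, which gives (c). Integrating along the whole fibres turns it into a klt condition on $X$, which gives the last assertion of Theorem \ref{t.main}. The link with (a) is the following criterion.

\begin{prop}\label{p.poisson}
Let $Z$ be a normal affine Poisson variety of dimension $2n\geq 2$. Suppose that on a dense Zariski open set $U\subset Z_{\reg}$ the bracket comes from a symplectic form $\omega$. Then $Z$ is symplectic under its bracket if and only if $\int_{K\cap U}|\omega^n|^2<\infty$ for every compact set $K\subset Z$.
\end{prop}

Its proof consists of an identity from linear algebra and an integration by parts.

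We use none of the four results listed above, and we never change the birational model of $\bP T_X$. Besides resolution of singularities and textbook facts, our one input is the finite generation theorem of \cite{BCHM10} (Theorem \ref{t.bchm}). It is also needed in \cite{FL24}. Here it is used once, to know that $\cZ_X$ is of finite type.

Several of the ideas have earlier sources. Testing the regularity of top forms, and the klt property, by integrability is classical; see \cite[\S\,1.2]{KS21} and \cite[\S\,3]{Kol97}. Proposition \ref{p.poisson} is a variant of \cite[Theorem 6]{Nam01}. The extension lemma behind it (Lemma \ref{l.extension}) can be deduced from \cite[Theorem 1.1]{KS21}, which Kebekus and Schnell prove with Hodge modules. Our direct proof borrows its cut-off argument from the Skoda--El Mir theorem \cite[III, \S\,2]{Dem}, and its weight is of the kind used by Donnelly and Fefferman \cite{DF83}. Lemma \ref{l.invariants} is a quantitative form of the relation between log canonical thresholds and semistability found in \cite{Hac04,KL04}. We prove it with the minimal vectors of Kempf and Ness \cite{KN79}.

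\subsection{Organization of the paper}

Two short lemmas, on varieties of Fano type and on invariants, are proved in \S\,\ref{s.prelim}. In \S\,\ref{s.cones} we deduce Proposition \ref{p.three} and Theorem \ref{t.main} from Proposition \ref{p.poisson}. The latter is proved in \S\,\ref{s.poisson}, which is independent of the other sections.

\subsection{Conventions and notations}

Varieties are irreducible and defined over $\bC$, and compactness refers to the classical topology. We write $Y=\bP T_X$ for the space of lines in the fibres of $T^*X$, $\bar\pi\colon Y\to X$ for the projection, and $L$ for a divisor of $\cO_Y(1)$. Thus
\[
\dim Y=2n-1,\qquad S(X)_d=H^0(Y,dL),\qquad -K_Y\sim nL,
\]
and $T_X$ is big when $L$ is. For a form $\eta$ of type $(p,0)$ on a $p$-dimensional manifold, $|\eta|^2$ is the measure $i^{p^2}\eta\wedge\bar\eta$. For a tuple $s$ of sections of a line bundle, $|s|$ is computed in local trivializations. We set $0^{-c}=\infty$ for $c>0$.

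\section{Preliminaries}\label{s.prelim}

\subsection{Varieties of Fano type}

Let $s\neq 0$ be a section of a line bundle on a projective manifold $V$, and let $c\in\bQ_{>0}$. Then
\begin{equation}\label{e.klt}
(V,c\divi s)\text{ is klt}\iff |s|^{-2c}\text{ is locally integrable}.
\end{equation}
Indeed, on a log resolution this is the fact that $|t|^{2a}$ is integrable near $0\in\bC$ exactly for $a>-1$. One also sees on a log resolution that a klt pair on $V$ stays klt when a small multiple of an effective divisor is added. The next lemma is well known (cf.\ \cite[Lemma-Definition 2.6]{PS09}).

\begin{lem}\label{l.fano}
Let $V$ be a projective manifold.
\begin{enumerate}
\item Suppose that $-K_V\sim_\bQ cN$, with $N$ a big divisor and $c\in\bQ\cap(0,1)$. If $|s|^{-2c}$ is locally integrable for some tuple $s$ of sections of $N$, then $V$ is of Fano type.
\item Suppose that $V$ is of Fano type and $D$ is an effective divisor. Then there is an effective $\bQ$-divisor $B\sim_\bQ-K_V$ with $(V,B)$ klt and $\Supp D\subset\Supp B$.
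\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r$ be the length of $s$, and let $\|\cdot\|$ be the Euclidean norm on $\bC^r$. By unitary invariance,
\[
\int_{\|a\|\leq 1}|a\cdot w|^{-2c}\,da=C\|w\|^{-2c}\qquad(w\in\bC^r),
\]
and $C<\infty$ since $c<1$. By Fubini's theorem and compactness of $V$, the function $|a\cdot s|^{-2c}$ is locally integrable for almost every $a$. For such an $a$, put $B=c\divi(a\cdot s)$. Then $(V,B)$ is klt by \eqref{e.klt}. Kodaira's lemma gives $B\sim_\bQ H+E$ with $H$ ample and $E$ effective. For small rational $\varepsilon>0$ the boundary $\Delta=(1-\varepsilon)B+\varepsilon E$ is klt, and $-(K_V+\Delta)\sim_\bQ\varepsilon H$.

(2) Let $(V,\Delta)$ be klt with $-(K_V+\Delta)$ ample. For small rational $\varepsilon>0$ the same holds for $\Delta'=\Delta+\varepsilon D$. By Bertini's theorem we may take $B=\Delta'+\frac1mG$, where $m$ is large and divisible and $G\in|-m(K_V+\Delta')|$ is general.
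\end{proof}

\begin{thm}[{\cite[Corollary 1.3.2]{BCHM10}}]\label{t.bchm}
A projective manifold $V$ of Fano type is a Mori dream space. In particular, $\bigoplus_{d\geq0}H^0(V,dD)$ is a finitely generated $\bC$-algebra for every divisor $D$ on $V$.
\end{thm}

\subsection{Invariants of homogeneous polynomials}

This subsection serves only for the last assertion of Theorem \ref{t.main}. Fix $d>0$. For a homogeneous polynomial $q$ of degree $d$ on $\bC^n$, let $v(q)\in(0,\infty]$ be the Lebesgue measure of $\{\xi:|q(\xi)|\leq1\}$.

\begin{lem}\label{l.invariants}
There are a positive multiple $k$ of $n$, a tuple $P$ of $\SL_n$-invariant homogeneous polynomials of degree $k$ in $q$, and a constant $C$, such that
\[
|P(q)|^{-2n/dk}\leq C\,v(q)\qquad\text{for all }q.
\]
\end{lem}

\begin{proof}
By Hilbert's theorem on the null cone, finitely many homogeneous invariants of positive degree cut out the set of those $q$ whose orbit closure contains $0$. Raising them to powers, we obtain a tuple $P$ of a single degree $k$ divisible by $n$.

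Let $\|q\|$ be the maximum of $|q|$ on the unit ball, and put
\[
\cM=\{q:\|gq\|\geq\|q\|\text{ for all }g\in\SL_n\}.
\]
This is a closed cone, and $P$ vanishes on it only at $0$. By compactness of its unit sphere, $\|q\|^k\leq C_1|P(q)|$ on $\cM$.

Given any $q$, choose $q_0$ of least norm in its orbit closure. Then $q_0\in\cM$ and $P(q_0)=P(q)$. The set $\{|gq|\leq1\}$ contains the ball of radius $\|gq\|^{-1/d}$, so
\[
v(q)=v(gq)\geq C_2\|gq\|^{-2n/d}\qquad(g\in\SL_n)
\]
with $C_2>0$. Letting $gq$ tend to $q_0$ gives $v(q)\geq C_2\,(C_1|P(q)|)^{-2n/dk}$.
\end{proof}

\section{Symplectic orbifold cones}\label{s.cones}

\subsection{Birationality}

\begin{lem}\label{l.bir}
If $T_X$ is big, then $\varphi_X^{-1}(U)\to U$ is an isomorphism for some non-empty open set $U\subset\cZ_X$. If $S(X)$ has fraction field $\bC(T^*X)$, then $T_X$ is big.
\end{lem}

\begin{proof}
Let $L$ be big. By Kodaira's lemma there are $d>0$ and $u\in S(X)_d$ whose divisor on $Y$ is the sum of a hyperplane section and an effective divisor. Its complement in $Y$ is affine. The set $\{u\neq0\}\subset T^*X$ is a $\bC^\times$-bundle over this complement, so it is affine as well. Its ring of functions is $S(X)[1/u]$, and we take $U=\Spec S(X)[1/u]$.

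If the fraction field of $S(X)$ is $\bC(T^*X)$, then $S(X)$ contains $2n$ algebraically independent homogeneous elements. After taking powers they have the same degree $d>0$. Counting their monomials gives $h^0(Y,mdL)\geq\binom{m+2n-1}{2n-1}$ for all $m$, so $L$ is big.
\end{proof}

\subsection{The Liouville volume}

The following computation is the heart of the proof.

\begin{lem}\label{l.volume}
Let $f$ be a tuple of elements of $S(X)_d$, with $d>0$. Then the set $\{|f|\leq1\}\subset T^*X$ has finite volume if and only if $|f|^{-2n/d}$ is locally integrable on $Y$.
\end{lem}

\begin{proof}
In cotangent coordinates write $\xi=t\,(1,y_2,\dots,y_n)$, so that $(x,y)$ is a chart of $Y$. Then
\[
d\xi_1\wedge\dots\wedge d\xi_n=t^{n-1}\,dt\wedge dy_2\wedge\dots\wedge dy_n,\qquad f=t^d\tilde f(x,y),
\]
where $\tilde f$ represents $f$ in a trivialization of $dL$. The part of $\{|f|\leq 1\}$ lying over a compact subset $G$ of the chart therefore has volume
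\[
\int_G\Big(\int_{|t|\leq|\tilde f|^{-1/d}}|t|^{2n-2}\Big)=\frac{\pi}{n}\int_G|\tilde f|^{-2n/d}.
\]
Finitely many such sets $G$ cover $Y$, and the claim follows.
\end{proof}

\begin{cor}\label{c.single}
Suppose that $Y$ is of Fano type, and let $A$ be an effective divisor on $X$. Then there are $d>n$ and $f\in S(X)_d$ such that $\vol\{|f|\leq1\}<\infty$ and $f$ vanishes on $T_x^*X$ for all $x\in\Supp A$.
\end{cor}

\begin{proof}
Lemma \ref{l.fano}(2), with $D=\bar\pi^*A$, gives a klt boundary $B\sim_\bQ nL$ whose support contains that of $\bar\pi^*A$. For $d$ large and divisible, $B=\frac nd\divi f$ with $f\in S(X)_d$. Now apply \eqref{e.klt} and Lemma \ref{l.volume}.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Suppose for a moment that $T_X$ is big and $S(X)$ is finitely generated. Then Proposition \ref{p.poisson} applies to $\cZ_X$ and the open set $U$ of Lemma \ref{l.bir}. The complement of $\varphi_X^{-1}(U)$ has measure zero, so
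\begin{equation}\label{e.criterion}
\cZ_X\text{ is symplectic under its bracket}\iff
\vol\varphi_X^{-1}(K)<\infty\text{ for all compact }K.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p.three}]
(a) $\Rightarrow$ (b). By Lemma \ref{l.bir}, $T_X$ is big. Choose finitely many homogeneous generators of $S(X)$ of positive degree, and raise them to powers $f_1,\dots,f_r$ of a common degree. The subset $\{|f|\leq1\}$ of $\cZ_X$ is compact, so its preimage has finite volume by \eqref{e.criterion}.

(b) $\Rightarrow$ (c). Replacing each $f_j$ by $f_j^{n+1}$ does not change the set $\{|f|\leq 1\}$, so we may assume $d>n$. By Lemma \ref{l.volume}, $|f|^{-2n/d}$ is locally integrable on $Y$. Lemma \ref{l.fano}(1) applies with $N=dL$ and $c=n/d$.

(c) $\Rightarrow$ (a). The divisor $nL\sim-K_Y$ is big, so $\varphi_X$ is birational by Lemma \ref{l.bir}. By Theorem \ref{t.bchm}, $S(X)$ is finitely generated. Take $f$ as in Corollary \ref{c.single}, with $A=0$. On a compact set $K\subset\cZ_X$ we have $|f|\leq\rho$ for some $\rho>0$. Dilating the fibres of $T^*X$ gives
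\[
\vol\varphi_X^{-1}(K)\leq\vol\{|f|\leq\rho\}=\rho^{2n/d}\vol\{|f|\leq1\}<\infty,
\]
and \eqref{e.criterion} yields (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Part (1) is Lemma \ref{l.bir}, and the equivalence in (2) is contained in Proposition \ref{p.three}. It remains to show that $X$ is of Fano type when $Y$ is.

Let $A$ be a smooth ample divisor on $X$. Take $d$ and $f$ as in Corollary \ref{c.single}, and then $k$ and $P$ as in Lemma \ref{l.invariants}. Put $e=dk/n$, an integer greater than $1$. In cotangent coordinates, $f$ is a family of polynomials $f_x$ of degree $d$ on $\bC^n$.

Writing $g\in\GL_n$ as a scalar times an element of $\SL_n$, we see that $P(q\circ g)=(\det g)^eP(q)$. The local functions $x\mapsto P(f_x)$ therefore glue to a tuple $s$ of sections of $(\det T_X)^{\otimes e}=\cO_X(-eK_X)$. On a coordinate chart $G\subset X$, Lemma \ref{l.invariants} and Fubini's theorem give
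\[
\int_G|s|^{-2/e}\leq C\int_Gv(f_x)\leq C\vol\{|f|\leq1\}<\infty.
\]
In particular, some $s_j$ is non-zero. It vanishes on $A$ because $f_x=0$ for $x\in A$, so $-eK_X$ is big. Lemma \ref{l.fano}(1), with $N=-eK_X$ and $c=1/e$, finishes the proof.
\end{proof}

\section{Poisson varieties of locally finite volume}\label{s.poisson}

In this section $Z\subset\bC^m$ is a closed subvariety and $\mu\colon W\to Z$ is a projective resolution. We regard the coordinates $z_1,\dots,z_m$ as functions on $W$, and write $dz_J=\bigwedge_{a\in J}dz_a$.

\subsection{Extension of closed $2$-forms}

\begin{lem}\label{l.extension}
Let $\dim W=\ell+2$, with $\ell\geq0$, and let $\alpha$ be a closed rational $2$-form on $W$. If $\alpha\wedge dz_J$ is regular on $W$ whenever $|J|=\ell$, then $\alpha$ is regular on $W$.
\end{lem}

\begin{proof}
We will trade the factors $dz_a$, one at a time, for differentials of local coordinates of $W$.

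Embed $W$ in $Z\times\bP^r$. Since $\mu$ is birational, the map $W\to\bP^r$ can be written as $[g_0:\dots:g_r]$ with $g_j\in\cO(Z)$. After multiplying the $g_j$ by a common non-zero function, we may assume that they vanish on the poles of $\alpha$. Let $W^\circ\subset W$ be the complement of their common zeros, and put
\[
\psi=\log\sum_j|g_j|^2+\sum_a|z_a|^2,\qquad
\kappa=i\partial\bar\partial\psi,\qquad
\beta=i\sum_a dz_a\wedge d\bar z_a .
\]
Over the $j$-th standard chart of $\bP^r$, the function $\psi-\log|g_j|^2$ is smooth on $W$. The form $\kappa$, defined at first on $W^\circ$, is the restriction of the product K\"ahler form of $\bC^m\times\bP^r$. It is thus a K\"ahler form on all of $W$.

For $0\leq k\leq\ell$ consider the form of top degree
\[
\sigma_k=\alpha\wedge\bar\alpha\wedge\kappa^k\wedge\beta^{\ell-k}
\]
on $W^\circ$. For $(1,0)$-forms $\gamma_1,\dots,\gamma_\ell$ we have
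\begin{equation}\label{e.positive}
\alpha\wedge\bar\alpha\wedge\bigwedge_{j}(i\gamma_j\wedge\bar\gamma_j)=|\alpha\wedge\gamma_1\wedge\dots\wedge\gamma_\ell|^2\geq0 .
\end{equation}
Hence, near any point of $W$ with local coordinates $w$, the form $\sigma_k$ lies between two positive constant multiples of
\[
\sum_{|I|=k,\ |J|=\ell-k}|\alpha\wedge dw_I\wedge dz_J|^2 .
\]
We show by induction on $k$ that the forms $\alpha\wedge dw_I\wedge dz_J$ in this sum have no poles. The case $k=0$ is the hypothesis, and the case $k=\ell$ is the conclusion.

Assume the claim for some $k<\ell$, so that $\sigma_k$ is locally integrable on $W$. Put
\[
R=\alpha\wedge\bar\alpha\wedge\kappa^k\wedge\beta^{\ell-k-1},\qquad Q(\gamma)=i\gamma\wedge\bar\gamma\wedge R .
\]
The form $R$ is closed on $W^\circ$. By \eqref{e.positive}, $Q$ is a semi-positive Hermitian form on $(1,0)$-forms.

Let $\chi$ be the pull-back to $W$ of a smooth real function with compact support on $\bC^m$. Its support is compact because $\mu$ is proper. Since $\partial\chi$ is a combination of the $dz_a$ with bounded coefficients,
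\[
Q(\partial\chi)\leq C\beta\wedge R=C\sigma_k .
\]
Subtracting a constant from $\psi$, we may assume that $\psi<-1$ on $\Supp\chi$.

Fix a smooth non-decreasing function $\theta\colon\bR\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $p>0$ and $t<-1$ put $h(t)=\theta(t+p)/|t|$. Then
\[
h'(t)\geq\theta(t+p)/t^2\geq h(t)^2 .
\]
Below, $h$ and $h'$ are evaluated at $\psi$. The function $\chi^2h$ has compact support in $W^\circ$, so Stokes' theorem gives
\begin{align*}
0&=\int d\big(\chi^2h\,i\bar\partial\psi\wedge R\big)\\
&=\int\chi^2h\,\sigma_{k+1}+\int\Big(\chi^2h'\,Q(\partial\psi)+2\chi h\,i\partial\chi\wedge\bar\partial\psi\wedge R\Big).
\end{align*}
As $h'\geq h^2$, the real part of the last integrand is at least
\[
Q(\partial\chi+\chi h\,\partial\psi)-Q(\partial\chi)\geq-Q(\partial\chi).
\]
Thus $\int\chi^2h\,\sigma_{k+1}\leq\int Q(\partial\chi)$. Letting $p\to\infty$, we obtain by monotone convergence
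\begin{equation}\label{e.estimate}
\int\chi^2\,\frac{\sigma_{k+1}}{|\psi|}\leq C\int_{\Supp\chi}\sigma_k<\infty .
\end{equation}

Suppose that some $\alpha\wedge dw_I\wedge dz_J$ with $|I|=k+1$ and $|J|=\ell-k-1$ has a pole along a prime divisor. Choose a general point of this divisor, a local equation $t$ there, and $\chi$ equal to $1$ near that point. Near the point, $\sigma_{k+1}$ is at least $|t|^{-2}$ times a smooth volume form, and $|\psi|=O(\log(1/|t|))$. This contradicts \eqref{e.estimate}, because
\[
\int_0^{1/2}\frac{d\rho}{\rho\log(1/\rho)}=\infty .
\]
The induction is complete.
\end{proof}

\subsection{Proof of Proposition \ref{p.poisson}}

Choose $\mu$ to be an isomorphism over $Z_{\reg}$, and view $\omega$ as a closed rational $2$-form on $W$. If $Z$ is symplectic under its bracket, then $\omega$ is regular on $W$. For compact $K$ the set $\mu^{-1}(K)$ is compact, so the integral of $|\omega^n|^2$ over it is finite.

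Conversely, assume that these integrals are finite. Then $|\omega^n|^2$ is locally integrable on $W$, so $\omega^n$ has no poles. For $|J|=2n-2$ we have on $U$
\begin{equation}\label{e.pfaffian}
\omega\wedge dz_J=\pm\frac1{n!}\,\Pf\big(\{z_a,z_b\}\big)_{a,b\in J}\;\omega^n .
\end{equation}
Indeed, at each point both sides are alternating and multilinear in the $2n-2$ covectors $dz_a$, so it is enough to test $2n-2$ members of a Darboux basis. If the two omitted members form a conjugate pair, both sides equal $\pm\omega^n/n!$, with a relative sign independent of the pair. Otherwise both sides vanish.

The brackets $\{z_a,z_b\}$ are regular functions on $Z$. By \eqref{e.pfaffian}, all the forms $\omega\wedge dz_J$ are regular on $W$, and Lemma \ref{l.extension} shows that $\omega$ is regular on $W$.

In particular, $\omega$ is regular on $Z_{\reg}$. So is the Poisson bivector. The two are inverse to each other on $U$, hence on all of $Z_{\reg}$. Therefore $\omega$ is a symplectic form on $Z_{\reg}$ which induces the bracket. Finally, any other resolution maps to $W$ outside a subset of codimension at least two, so $\omega$ is regular on it as well. \qed

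\end{document}
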